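\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}

\title{Sharp Growth Laws for Divided Differences:\\ Conical and Vertical Square Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $f\in L^2_{\mathrm{loc}}(\R)$ be real valued. For $x\in\R$ and $t>0$ write
$$
\Delta(f)(x,t)=\frac{f(x+t)-f(x-t)}{2t},\qquad
\Delta_2(f)(x,t)=\frac{f(x+t)+f(x-t)-2f(x)}{2t}.
$$
The \emph{vertical} and \emph{conical} square functions of $f$, truncated at height $h$, are
$$
g^2(f)(x,h)=2\int_h^1\Delta_2^2(f)(x,t)\frac{dt}{t},\qquad
A^2(f)(x,h)=\int_h^1\int_{x-t}^{x+t}\Delta_2^2(f)(s,t)\frac{ds\,dt}{t^2}.
$$
Their values at $h=0$ are denoted by $g(f)(x)$ and $A(f)(x)$. At almost every point where $\Delta_2(f)(x,t)$ stays bounded as $t\to0$, the finiteness of either one is equivalent to differentiability. For $g$ this is due to Stein and Zygmund \cite{SZ}, and for $A$ to Nicolau \cite{N}.

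Where the square functions diverge, one asks how fast the divided differences can grow. Anderson and Pitt \cite{AP} found a Law of the Iterated Logarithm for the Zygmund class, which consists of the continuous functions with bounded $\Delta_2(f)$. Nicolau removed all regularity assumptions by working with the means
\begin{equation}\label{mean}
\tilde\Delta(f)(x,h)=\int_{h/2}^h\int_{x-t}^{x+t}\Delta(f)(s,t)\frac{ds\,dt}{2t^2}
=\int_{h/2}^h\Big(\int_x^{x+2t}f-\int_{x-2t}^xf\Big)\frac{dt}{4t^3}.
\end{equation}
His main result \cite[Theorem 1]{N} is that, almost everywhere on $\{A(f)=\infty\}$,
\begin{equation}\label{nic}
\limsup_{h\to0}\frac{|\tilde\Delta(f)(x,h)|}{\sqrt{A^2(f)(x,h)\ln\ln A^2(f)(x,h)}}\le\sqrt{2\ln2}.
\end{equation}
The best constant was left undetermined in \cite{N}. That paper also asks when a lower bound holds, and whether $A$ can be replaced by a truncation of $g$. We find the optimal bound for each of the two square functions, and the two bounds turn out to be very different.

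The model for \eqref{nic} is the work of Ba\~nuelos, Kleme\v s and Moore \cite{BKM1,BKM2} on harmonic functions and the area integral. Later laws for generalized differences \cite{CLN} and for smooth functions in a half-space \cite{LN} have unspecified constants and normalizations which depend only on the scale. For the vertical square function of a Poisson integral, Li and Wu \cite{LW} have recently shown that the subgaussian estimate fails, on the line by an iterated logarithm in the exponent. In our setting only a power decay survives.

It is convenient to normalize by
$$
T=T(f)=\frac{\tilde\Delta(f)}{\ln2},\qquad V_A=\frac{A^2(f)}{\ln4},\qquad V_g=\frac{g^2(f)}{\ln4}.
$$
For a positive nondecreasing function $\varphi$ on $[1,\infty)$ consider Kolmogorov's integral
$$
\J(\varphi)=\int_1^\infty\varphi(v)e^{-\varphi^2(v)/2}\,\frac{dv}{v}.
$$

\begin{theor}\label{t1}
Let $f\in L^2_{\mathrm{loc}}(\R)$ and $V=V_A$, and assume $\J(\varphi)<\infty$. At almost every point $x$ where $A(f)(x)=\infty$ one has
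\begin{equation}\label{upper}
|T(x,h)|<\sqrt{V(x,h)}\;\varphi(V(x,h))\quad\text{for all sufficiently small }h.
\end{equation}
In particular, \eqref{nic} holds with $\sqrt{\ln2}$ in place of $\sqrt{2\ln2}$.
\end{theor}

The last assertion corresponds to $\varphi(v)=\sqrt{(2+\varepsilon)\ln\ln v}$ for large $v$. Neither the constant nor the integral condition can be improved, as the next result shows.

\begin{theor}\label{t2}
Let $f\in L^2_{\mathrm{loc}}(\R)$ and let $B$ be the set of points $x$ such that
$$
\sup_{0<h\le1}\int_{h/2}^h\Delta_2^2(f)(x,t)\frac{dt}{t}<\infty.
$$
At almost every point of $B$ one has $V_g=V_A+O(1+V_A^{2/3})$ as $h\to0$. Let $V$ be either $V_A$ or $V_g$ and let $\varphi$ be positive and nondecreasing. At almost every point of $B\cap\{A(f)=\infty\}$, \eqref{upper} holds if $\J(\varphi)<\infty$ and fails if $\J(\varphi)=\infty$. In particular, almost everywhere on this set the upper limit in \eqref{nic} equals $\sqrt{\ln2}$, both for $A$ and for $g$.
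\end{theor}

The set $B$ contains every point where $\Delta_2(f)(x,t)$ is bounded as $t\to0$. Thus the constant $\sqrt{\ln2}$ is attained almost everywhere by every nowhere differentiable function in the Zygmund class, for instance by $\sum2^{-n}\cos(2^nx)$.

For general functions the question about $g$ has a negative answer. The Law of the Iterated Logarithm has to be replaced by the following integral test.

\begin{theor}\label{t3}
Let $\psi$ be positive and nondecreasing on $[1,\infty)$. At the points where $g(f)(x)=\infty$ put
$$
\mathcal L(x)=\limsup_{h\to0}\frac{|\tilde\Delta(f)(x,h)|}{g(f)(x,h)\,\psi(g(f)(x,h))}.
$$

(a) Assume
\begin{equation}\label{test}
\int_1^\infty\frac{dt}{t\,\psi(t)^{2/3}}<\infty.
\end{equation}
Then for every $f\in L^2_{\mathrm{loc}}(\R)$ one has $\mathcal L=0$ almost everywhere on $\{g(f)=\infty\}$.

(b) If \eqref{test} fails, there is a continuous periodic $f$ such that $g(f)=\infty$ and $\mathcal L=\infty$ almost everywhere. Given any $w:(0,1]\to[1,\infty)$ with $w(t)\to\infty$ as $t\to0$, one can also have $|f(x+t)-f(x)|\le t\,w(t)$ for all $x$ and $0<t\le1$.
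\end{theor}

For example, $g(\ln g)^{3/2}(\ln\ln g)^{3/2+\varepsilon}$ is a valid bound for all $f$ when $\varepsilon>0$, but not when $\varepsilon=0$. The last sentence of (b) shows that, for $g$, the boundedness assumption in Theorem~\ref{t2} cannot be relaxed to any prescribed rate of growth.

The quantity $g(f)(x,h)$ ignores the values $f(u)$ for $0<|u-x|<h$, and one could suspect that this causes the failure. Consider therefore the larger truncation
$$
g_*^2(f)(x,h)=g^2(f)(x,h)+\frac{2}{h^3}\int_0^h t^2\Delta_2^2(f)(x,t)\,dt.
$$
It lowers the critical power of the logarithm from $3/2$ to $1$. It does not restore the Law of the Iterated Logarithm, however far below $h$ one truncates.

\begin{theor}\label{t4}
(a) Let $f\in L^2_{\mathrm{loc}}(\R)$ and $\varepsilon>0$. Almost everywhere on $\{g(f)=\infty\}$ one has $\tilde\Delta(f)(x,h)=o\big(g_*(\ln g_*)^{1+\varepsilon}\big)$ as $h\to0$, where $g_*=g_*(f)(x,h)$.

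(b) For any function $\theta$ with $0<\theta(h)\le h$ there is a continuous periodic $f$ such that, at almost every $x$, $g(f)(x)=\infty$ and
$$
\limsup_{h\to0}\frac{|\tilde\Delta(f)(x,h)|}{g_*(f)(x,\theta(h))\,\ln g_*(f)(x,\theta(h))}=\infty.
$$
\end{theor}

Section 2 contains the proof of Theorem~\ref{t1}. Section 3 shows that a function which is almost odd about every point of a set of positive measure is almost affine. This is used in Section 4 to prove the upper bounds of Theorems~\ref{t3} and~\ref{t4}. The matching examples are in Section 5, Theorem~\ref{t2} is proved in Section 6, and Section 7 lists what remains open.

We always take $f$ Borel and finite everywhere. It is enough to consider $x\in[0,1)$. Multiplying by the indicator of $[-2,3]$, we may then assume $f\in L^2(\R)$ whenever this is convenient. Unless otherwise stated, $C$ and $c$ are positive absolute constants, while $O_x$ allows dependence on $f$ and $x$.

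\section{The Conical Square Function}

As in \cite[Lemma 3.1]{N}, we write $T$ and $V_A$ as averages over dyadic grids, an idea that goes back to Garnett and Jones \cite{GJ}. On each grid we use the exponential supermartingales of \cite{CWW}, mixed in the manner of Robbins and Siegmund \cite{RS}; see \cite{SMT} for a related treatment of the integral test for martingales. Weak type estimates cannot in general be averaged. We get around this by averaging first and taking the supremum afterwards.

\begin{lemma}\label{max}
Let $\nu$ be a finite positive measure with bounded support in $\R$ and let $\Psi(s,v)=\int\cosh(\lambda s)e^{-\lambda^2v/2}\,d\nu(\lambda)$. For every $a>0$,
$$
\Big|\Big\{x\in[0,1):\sup_{0<h\le1}\Psi\big(T(x,h)-T(x,1),V_A(x,h)\big)\ge a\Big\}\Big|\le C\frac{\|\nu\|}{a}.
$$
\end{lemma}

\begin{proof}
Choose $\rho\in[1,2)$ with distribution $d\rho/(\rho\ln2)$ and then $\sigma$ uniformly in $[0,\rho)$. Let $\E$ be the corresponding expectation. The intervals of generation $k\ge0$ are $\sigma+\rho2^{-k}[j,j+1)$, $j\in\mathbb Z$. Let $S_k(x)$ be the slope of the chord of $f$ over the one containing $x$. If that interval has center $s$ and length $2t$, then $S_k=\Delta(f)(s,t)$ on it, and $S_{k+1}-S_k=\pm\Delta_2(f)(s,t)$ on its two halves. Put $X_k=\sum_{j<k}(S_{j+1}-S_j)^2$.

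Given $0<h\le1$, let $k(h)$ be the generation whose length lies in $[h,2h)$. Its half-length $t$ has distribution $dt/(t\ln2)$ on $[h/2,h)$. The half-lengths of the earlier generations fall one in each of the intervals $[2^{-j-1},2^{-j})$ and are exactly those in $[h,1)$. Given $\rho$, the center of the interval of half-length $t$ containing $x$ is uniform in $(x-t,x+t)$. Therefore
$$
T(x,h)=\E S_{k(h)}(x),\qquad T(x,1)=\E S_0(x),\qquad V_A(x,h)=\E X_{k(h)}(x).
$$

Since $\cosh y\le e^{y^2/2}$, on each grid $Z_k=\Psi(S_k-S_0,X_k)$ is a nonnegative supermartingale with $Z_0=\|\nu\|$. Its Doob decomposition gives a martingale $M_k\ge Z_k$ with $M_0=\|\nu\|$. Fix $n$ and put $w_n=\mathbf 1_{[-2,3]}\E M_n$, so that $\|w_n\|_1\le9\|\nu\|$. If $h\ge2^{-n}$ then $k(h)\le n$, and the convexity of $\Psi$ gives
$$
\Psi\big(T(x,h)-T(x,1),V_A(x,h)\big)\le\E M_{k(h)}(x)\le\frac1h\int_{x-2h}^{x+2h}w_n .
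$$
Apply the Hardy--Littlewood maximal theorem to $w_n$ and let $n\to\infty$.
\end{proof}

When $\nu$ is the unit mass at $a/v$, where $a,v>0$, we obtain
\begin{equation}\label{gauss}
\big|\{x\in[0,1):|T(x,h)-T(x,1)|\ge a,\ V_A(x,h)\le v\text{ for some }h\le1\}\big|\le Ce^{-a^2/(2v)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
Only large values of $v$ matter. Put $\Lambda(v)=\sqrt{\ln\ln v}$. Since $\J(\varphi)<\infty$, we have $\varphi\to\infty$, and by monotonicity $\varphi(v)e^{-\varphi^2(v)/2}\ln v$ is bounded. Hence $\varphi\ge\Lambda$ eventually. The integral for $\min(\varphi,2\Lambda)$ also converges, so we may assume $\Lambda\le\varphi\le2\Lambda$.

Fix a large $w_0$. Let $\nu$ be the image of the measure $\varphi(w)e^{-\varphi^2(w)/2}dw/w$ on $[w_0,\infty)$ under the map $\lambda(w)=\varphi(w)/\sqrt w$. Suppose that $A(f)(x)=\infty$ and that \eqref{upper} fails at $x$. Then $|T(x,h)|\ge\sqrt v\,\varphi(v)$ for values of $h$ with $v=V_A(x,h)$ arbitrarily large. Put $s=T(x,h)-T(x,1)$ and consider $v(1-1/\varphi(v))\le w\le v$. For large $v$ we have
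$$
\varphi(w)\ge\varphi(v)/3,\qquad \lambda(w)|T(x,1)|\le1,\qquad 0\le\sqrt{v/w}-1\le1/\varphi(v).
$$
Hence
$$
\lambda(w)|s|-\frac{\lambda^2(w)v}2-\frac{\varphi^2(w)}2\ge-1-\frac{\varphi^2(w)}2\big(\sqrt{v/w}-1\big)^2\ge-\frac32 .
$$
Integrating over these $w$ we get $\Psi(s,v)\ge e^{-3/2}/6$. By Lemma~\ref{max}, the set of such points $x\in[0,1)$ has measure at most $C\|\nu\|$. This tends to $0$ as $w_0\to\infty$.
\end{proof}

\section{Reflections}

The function
$$
e_z(u)=f(u)+f(2z-u)-2f(z)
$$
measures how far $f-f(z)$ is from being odd about $z$. Two reflections compose to a translation: if $a=2(z-y)$, then
\begin{equation}\label{two}
D_{y,z}(u):=f(u+a)-f(u)-2(f(z)-f(y))=e_z(u+a)-e_y(u).
\end{equation}
Identities of this kind are classical in the study of symmetric differences near points of density (see \cite{SZ}). We need them on sets of small density.

For an interval $W$ and $s\in\R$ put
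$$
\Omega(W,s)=|W|^{-3/2}\inf_{b\in\R}\Big(\int_W|f(u)-su-b|^2du\Big)^{1/2},\qquad\beta(W)=\min_s\Omega(W,s).
$$
Clearly $\Omega(W,0)\le\Omega(W,s)+|s|$. If $W$, $W'$ and $W\cap W'$ have comparable lengths, then
\begin{equation}\label{slopes}
|s-s'|\le C\big(\Omega(W,s)+\Omega(W',s')\big).
\end{equation}
Since $T$ reproduces the slope of an affine function, \eqref{mean} gives
\begin{equation}\label{TO}
|T(x,h)-s|\le C\,\Omega([x-2h,x+2h],s).
\end{equation}
We write $W(a)=W\cap(W-a)$, and $\kappa W$ for the interval of length $\kappa|W|$ concentric with $W$.

\begin{lemma}\label{chain}
Let $F$ be a bounded set of positive measure and let $\ell\ge8\operatorname{diam}F$. There is a number $s$, depending only on $f$, $F$ and $\ell$, such that every interval $W$ of length $\ell$ satisfies
$$
\Omega(W,s)\le C\frac{\ell}{|F|}\,\frac{\varepsilon}{\ell^{3/2}},\quad\text{where}\quad
\varepsilon=\sup_{y,z\in F}\|D_{y,z}\|_{L^2(W(2z-2y))}\le2\sup_{z\in F}\|e_z\|_{L^2(W)}.
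$$
\end{lemma}

\begin{proof}
The last inequality follows from \eqref{two}. Let $F'=\{2z:z\in F\}$ and $\Sigma=F'-F'\subset[-\ell/4,\ell/4]$. The set $\Sigma$ is symmetric, and it contains a neighborhood of $0$ by Steinhaus' theorem.

We claim that every $a\in[0,\ell]$ is a sum of at most $n=3\ell/|F|$ elements of $\Sigma$. Take a maximal set $P\subset[0,\ell]$ for which the translates $p+F'$, $p\in P$, are disjoint. Then $\#P\le\ell/|F|$ and $[0,\ell]\subset P+\Sigma$. Go from $0$ to $a$ in steps small enough to lie in $\Sigma$, and attach to each visited point $q$ some $p\in P$ with $q-p\in\Sigma$. Consecutive points $p$ differ by an element of $\Sigma+\Sigma+\Sigma$. After erasing loops no $p$ is repeated, and the claim follows.

Order the summands as follows. Take a negative one if the current sum is at least $\ell/4$ and a negative one is left. Otherwise take a positive one, as long as there is any, and finish with the remaining ones. All partial sums then lie in $[0,\max(a,\ell/2)]$. In the reverse order they lie in $[\min(0,a-\ell/2),a]$.

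For $u\in W(a)$, use the first order if $u$ is in the left half of $W$ and the second order otherwise. The resulting path from $u$ to $u+a$ stays in $W$. Adding the functions $D_{y,z}$ along it, we obtain
\begin{equation}\label{transl}
\|f(\cdot+a)-f-c_a\|_{L^2(W(a))}\le2n\varepsilon,
\end{equation}
with a constant $c_a$ which does not depend on $W$.

Whitney's theorem \cite[Chapter 6]{DL} states that there is an affine function $p$ with
$$
\|f-p\|_{L^2(W)}\le C\sup_{0<a\le\ell/2}\|f(\cdot+2a)-2f(\cdot+a)+f\|_{L^2(W(2a))}.
$$
By \eqref{transl} the right side is at most $Cn\varepsilon$. Put $s=2c_{\ell/2}/\ell$. Then \eqref{transl} with $a=\ell/2$ gives $|p'-s|\,\ell^{3/2}\le Cn\varepsilon$, which completes the proof.
\end{proof}

A truncated square function gives no information on $e_z$ near $z$. When these gaps are small, a third reflection fills them.

\begin{lemma}\label{holes}
Let $I$ be an interval, let $F\subset I$ have positive measure and let $0\le r\le|F|/12$. Then
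$$
\beta^2(9I)\le C\frac{|I|^2}{|F|^2}\,\sup_{z\in F}\frac1{|I|^3}\int_{r\le|u-z|\le6|I|}e_z^2(u)\,du .
$$
\end{lemma}

\begin{proof}
Let $e_z^*$ equal $e_z$ on $\{r\le|u-z|\le6|I|\}$ and $0$ elsewhere. For $y,z,w\in F$ and $a=2(z-y)$ one checks that
$$
D_{y,z}(u)=e_z(2w-u)-e_y(2w-u-a)+e_w(u+a)-e_w(u).
$$
Fix $u$ with $u,u+a\in9I$. Each of the four arguments is within $6|I|$ of every point of $I$. So all four terms can be starred, unless $w$ belongs to one of four intervals of total length $6r\le|F|/2$. Averaging over the remaining $w\in F$ we get
$$
D_{y,z}^2(u)\le\frac8{|F|}\int_F\big(e_z^*(2w-u)^2+e_y^*(2w-u-a)^2+e_w^*(u+a)^2+e_w^*(u)^2\big)\,dw .
$$
Integrate in $u$ and apply Lemma~\ref{chain} with $W=9I$.
\end{proof}

\section{The Vertical Square Function}

For $f\in L^2(\R)$, or for bounded $f$, put
$$
G^2(f)(x,h)=\int_{|u-x|\ge h}\frac{e_x^2(u)}{|u-x|^3}\,du .
$$
For $h\le1$, the difference $G^2(f)(x,h)-4g^2(f)(x,h)$ is nonnegative, finite and independent of $h$. The following substitute for \eqref{gauss} is our main estimate.

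\begin{lemma}\label{weak}
Let $f\in L^2(\R)$, $\lambda>\|f\|_2$ and $K\ge1$. Then
$$
\big|\{x\in[0,1):G(f)(x,h)\le\lambda,\ |T(x,h)|>K\lambda\text{ for some }0<h\le1\}\big|\le CK^{-2/3}.
$$
\end{lemma}

\begin{proof}
Normalize $\lambda=1$ and write $\omega(x,h)=\Omega([x-2h,x+2h],0)$. If $x$ and $h$ are as in the statement, round $h$ up to a power of two. Then $G(f)(x,h)\le1$ still holds, and $\omega(x,h)\ge cK$ by \eqref{TO}.

By exhaustion it is therefore enough to consider a set $E\subset[0,1)$ of measure $\delta>0$ and a measurable function $h(\cdot)$ on $E$, taking finitely many values $2^{-k}\le1$, such that $G(f)(z,h(z))\le1$ on $E$. We have to show that
\begin{equation}\label{goal}
\omega(x,h(x))\le C\delta^{-3/2}\quad\text{for at least one }x\in E.
\end{equation}
Let $M$ be the power of two in $[200/\delta,400/\delta)$ and put $R(z)=Mh(z)$. Since $\omega(x,h)\le h^{-3/2}$, we may assume that $R\le1$ on $E$.

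\smallskip
\emph{Step 1. The scales above $R(x)$.} For a dyadic interval $I\subset[0,1)$ let
$$
E_I=\{z\in E\cap I:h(z)\le|I|\},\qquad E_I^*=\{z\in E\cap I:R(z)\le|I|\}.
$$
Discard the points of all the sets $E_I$ with $|E_I|<\delta|I|/8$ and of all the sets $E_I^*$ with $|E_I^*|<\delta|I|/8$. Both families increase with $I$. Considering maximal intervals, we see that the discarded set has measure at most $\delta/4$.

Let $\mathcal T$ be the family of intervals with $|E_I^*|\ge\delta|I|/8$, and put
$$
\gamma_I(z)=\frac1{|I|^3}\int_{h(z)\le|u-z|\le6|I|}e_z^2(u)\,du .
$$
Summing a geometric series we get
\begin{equation}\label{gam}
\sum_{I:\,z\in E_I^*}\gamma_I(z)\le C\,G^2(f)(z,h(z))\le C,\qquad z\in E.
\end{equation}
For $I\in\mathcal T$, let $F$ be the part of $E_I^*$ where $\gamma_I$ is at most twice its mean over $E_I^*$. Then $|F|\ge\delta|I|/16$, so Lemma~\ref{holes} applies with $r=|I|/M$. It gives
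$$
\sum_{I\in\mathcal T}\beta^2(9I)\,|E_I^*|\le C\delta^{-2}\sum_{I\in\mathcal T}\int_{E_I^*}\gamma_I\le C\delta^{-1}.
$$
By Chebyshev's inequality, after discarding another set of measure at most $\delta/8$, the remaining points satisfy
\begin{equation}\label{betas}
\sum_{I\ni x,\ R(x)\le|I|\le1}\beta^2(9I)\le C\delta^{-2}.
\end{equation}
Since $\Delta_2$ annihilates affine functions, the part of $A^2(f)(x)$ with $|I|/2\le t\le|I|$ is at most $C\beta^2(9I)$ when $x\in I$. Thus $V_A(x,R(x))\le C\delta^{-2}$. Also $|T(x,1)|\le C$. By \eqref{gauss}, after discarding a last set of measure at most $\delta/8$, we have
\begin{equation}\label{TR}
|T(x,R(x))|\le C\delta^{-1}\sqrt{\ln(2/\delta)}.
\end{equation}
Let $E'$ be the set of remaining points. Then $|E'|\ge\delta/2$.

\smallskip
\emph{Step 2. A point with a close neighbor.} Choose successively points $x_i$ at which $h(\cdot)$ attains its maximum $h_i$ on $E'\setminus\bigcup_{j<i}[x_j-10h_j,x_j+10h_j]$. The process ends, $|x_i-x_j|>10\max(h_i,h_j)$ for $i\ne j$, and the sets
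$$
F_i=\{z\in E:|z-x_i|\le10h_i,\ h(z)\le h_i\}
$$
cover $E'$. Since $|F_i|\le20h_i\le\delta/10$, there are at least two points. Let $L_i$ be the distance from $x_i$ to the nearest other one. As $\sum L_i\le2$ and $\sum|F_i|\ge\delta/2$, some index satisfies $L_i\le4|F_i|/\delta$.

For this index write $x,h,F,L$ for $x_i,h_i,F_i,L_i$, and let $y$ be the nearest point. Then
\begin{equation}\label{pair}
10\max(h,h(y))<L=|y-x|\le4|F|/\delta,\qquad|F|\le20h.
\end{equation}
We shall prove \eqref{goal} for this $x$. Assume $y>x$; in the other case the intervals below are taken to the left of $x$.

\smallskip
\emph{Step 3. The scales between $h$ and $R=R(x)$.} Let $r\in[h,R]$ be a power of two, let $I\ni x$ be the dyadic interval of length $r$, and let $W_r=[x+2r,x+200r]$. Since $x\in E'$, we have $|E_I|\ge\delta r/8$. For $z\in E_I$ and $u\in W_r$ one has $h(z)\le|u-z|\le201r$, and so $\|e_z\|_{L^2(W_r)}\le Cr^{3/2}$. Lemma~\ref{chain} provides a number $s_r$ with
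$$
\Omega(W_r,s_r)\le C/\delta .
$$
By \eqref{slopes}, consecutive numbers $s_r$ differ by at most $C/\delta$. When $r=R$, compare both $s_R$ and $T(x,R)$ with the slope of the best affine approximation on $9I$. By \eqref{slopes}, \eqref{TO} and \eqref{betas}, this gives $|s_R-T(x,R)|\le C/\delta$. There are $\log_2M$ steps from $R$ to $h$, so \eqref{TR} yields
\begin{equation}\label{sh}
|s_h|\le C\delta^{-1}\ln(2/\delta)\le C\delta^{-3/2}.
\end{equation}

\smallskip
\emph{Step 4. Reflection in the neighbor.} Let $x'=2y-x$ and consider the two intervals of length $160h$
$$
W'=[x+11h,x+171h]\subset W_h,\qquad W''=[x'-2h,x'+158h].
$$
Note that $x'-2h>x+18h$. Hence $h(z)\le|u-z|\le CL$ for $z\in F$ and $u\in W'\cup W''$, and so $\|e_z\|_{L^2(W'\cup W'')}\le CL^{3/2}$. By Lemma~\ref{chain} and \eqref{pair} there is one number $s$ such that
$$
\Omega(W',s)+\Omega(W'',s)\le C\frac h{|F|}\Big(\frac Lh\Big)^{3/2}\le C\Big(\frac{|F|}h\Big)^{1/2}\delta^{-3/2}\le C\delta^{-3/2}.
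$$
The bound on $W'$, with \eqref{slopes} and \eqref{sh}, gives $|s|\le C\delta^{-3/2}$. The bound on $W''$ then gives $\omega(x',h)\le C\delta^{-3/2}$.

Finally, $f(u)=2f(y)-f(2y-u)+e_y(u)$, and $h(y)\le|u-y|\le2L$ whenever $|u-x|\le2h$. Therefore
$$
\omega(x,h)\le\omega(x',h)+C(L/h)^{3/2}\le C\delta^{-3/2},
$$
because $L\le80h/\delta$. This proves \eqref{goal}.
\end{proof}

Letting $K\to\infty$ in Lemma~\ref{weak}, for each large integer $\lambda$, we see that
\begin{equation}\label{fin}
\sup_{0<h\le1}|T(x,h)|<\infty\quad\text{almost everywhere on }\{g(f)<\infty\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t3}(a)]
Fix $\varepsilon>0$ and apply Lemma~\ref{weak}, for large $k$, with $\lambda=2^k$ and $K=\varepsilon\psi(2^{k-3})$. By \eqref{test} the measures of the resulting sets have a finite sum. Thus almost every $x\in[0,1)$ belongs to only finitely many of them. Take such a point with $g(f)(x)=\infty$. For small $h$ choose $k$ with $2^{k-1}<G(f)(x,h)\le2^k$. Then $g=g(f)(x,h)\ge2^{k-3}$, and
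$$
|T(x,h)|\le\varepsilon2^k\psi(2^{k-3})\le8\varepsilon\,g\,\psi(g).
$$
Let $\varepsilon$ tend to $0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}(a)]
Replace $G^2(f)$ by
$$
G_*^2(x,h)=\int_\R\frac{e_x^2(u)\,du}{\max(|u-x|,h)^3}=4g_*^2(f)(x,h)+O_x(1),
$$
which is also nonincreasing in $h$. Make the same reduction as in Lemma~\ref{weak}. Carry out Step 1 with $M=1$ and $r=0$, the integral defining $\gamma_I(z)$ being now over all $|u-z|\le6|I|$. Estimate \eqref{gam} holds with $G_*$, since only intervals with $|I|\ge h(z)$ occur in it. So \eqref{betas} and \eqref{TR} hold on $E'$ with $R(x)=h(x)$. Together with \eqref{TO} they give
$$
cK\le\omega(x,h(x))\le C\delta^{-1}\sqrt{\ln(2/\delta)},\qquad x\in E'.
$$
Hence Lemma~\ref{weak} holds for $G_*$ with the bound $C(\alpha)K^{-\alpha}$, for every $0<\alpha<1$. Choose $\alpha>1/(1+\varepsilon)$ and repeat the previous proof with $\psi(t)=(\ln 2t)^{1+\varepsilon}$.
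\end{proof}

\section{Examples}

The first example is a sum of narrow periodic bumps. Concentrated bumps with little exterior energy also appear in the test functions of \cite{LW}. Here the point is that a bump very close to $x$ contributes to $T(x,h)$ but not to $g(f)(x,h)$. We regard $[0,1)$ as a probability space, and write $\{u\}$ for the fractional part of $u$ and $\|u\|$ for its distance to $\mathbb Z$.

\begin{proof}[Proof of Theorem~\ref{t3}(b)]
Since $\sum\psi(4^k)^{-2/3}=\infty$, there are powers of two $\eta_k\le1/16$ such that
$$
\sum\eta_k=\infty,\qquad\eta_k^{3/2}\psi(4^k)\to0 .
$$
In particular $\eta_k\to0$. Fix a smooth function $b\ge0$ supported in $[0,1]$ with $\int b=1$. Let $\phi_k$ have period $1$ and equal $\eta_k^{-1/2}b(u/\eta_k)$ on $[0,1]$. Put
$$
f=\sum_{k\ge1}f_k,\qquad f_k(x)=\frac{2^k}{N_k}\phi_k(N_kx),\qquad h_k=\frac{2\eta_k}{N_k}.
$$
The integers $N_k$ are powers of two, increasing so fast that $N_{k+1}\ge N_k/\eta_k$ and
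$$
\sum_{j>k}\|f_j\|_\infty\le h_k,\qquad\min\big(\|f_k'\|_\infty,2\|f_k\|_\infty/t\big)\le2^{-k}w(t)\quad(0<t\le1).
$$
This is possible because $\|f_k'\|_\infty$ does not depend on $N_k$. Thus $f$ is continuous and has the required modulus of continuity.

Let $m_k(x)$ be the integer part of $\{N_kx\}/\eta_k$. These variables depend on disjoint blocks of binary digits, so they are independent and uniformly distributed. The variables $Y_k=(\eta_k+\|\eta_km_k\|)^{-3/2}$ satisfy $\E Y_k^{1/2}\le C$. We claim that
\begin{equation}\label{old}
|T(f_j)(x,h)|+G(f_j)(x,h)\le C2^jY_j(x),\qquad h>0 .
\end{equation}
By scaling it suffices to bound $|T(\phi_j)|+G(\phi_j)$ at $u=N_jx$ by $C(\eta_j+\|u\|)^{-3/2}$. If $\|u\|<4\eta_j$, this follows from $\|\phi_j^{(i)}\|_\infty\le C\eta_j^{-i-1/2}$, $i=0,1,2$. Otherwise $\phi_j$ vanishes within distance $\|u\|/2$ of $u$, and both $T^2$ and $G^2$ are at most $C\int\phi_j^2(v)|v-u|^{-3}dv\le C\|u\|^{-3}$. This proves \eqref{old}.

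Call $k$ \emph{good} for $x$ if $\{N_kx\}\ge1-\eta_k$. This event depends only on $m_k$ and has probability $\eta_k$. If $k$ is good, one bump of $f_k$ lies in $(x,x+h_k]$, and there is no other within distance $1/(2N_k)$ of $x$. Hence, by \eqref{mean},
$$
\tilde\Delta(f_k)(x,h_k)=\tfrac3{32}\,2^k\eta_k^{-3/2},\qquad G(f_k)(x,h_k)\le C2^k .
$$
The terms with $j>k$ contribute $O(1)$ to both quantities. With $Z_k=1+\sum_{j<k}2^{j-k}Y_j$ we get, for good $k$,
\begin{equation}\label{good}
|T(f)(x,h_k)|\ge2^k\big(c\,\eta_k^{-3/2}-CZ_k\big),\qquad g(f)(x,h_k)\le C2^kZ_k .
\end{equation}

Let $\tau_n$ be the first good index $k\ge n$. It is almost surely finite because $\sum\eta_k=\infty$. Given $\tau_n=k$, each $m_j$ with $j<k$ is uniformly distributed on all its values, or on all but one. Hence $\E(Y_j^{1/2}\mid\tau_n=k)\le C$, and consequently $\E Z_{\tau_n}^{1/2}\le C$. Fatou's lemma gives $\liminf Z_{\tau_n}<\infty$ almost surely.

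So almost every $x$ has infinitely many good indices along which $Z_k$ is bounded. For the large ones, \eqref{good} gives $|T(f)(x,h_k)|\ge c2^k\eta_k^{-3/2}$ and $g(f)(x,h_k)=O_x(2^k)\le4^k$. By \eqref{fin}, $g(f)=\infty$ almost everywhere. Since $\eta_k^{3/2}\psi(4^k)\to0$, also $\mathcal L=\infty$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}(b)]
For $k\ge3$ let $a_k=(k!)^2$ and let $\eta_k\le1/16$ be a power of two comparable to $1/(k\ln k\ln\ln k)$. Put
$$
f=\sum_{k\ge3}f_k,\qquad f_k(x)=\frac{a_k}{N_k}\sin(2\pi N_kx),\qquad h_k=\frac1{100N_k},
$$
where the integers $N_k$ are powers of two with $N_{k+1}\ge N_k/\eta_k$ and $\sum_{j>k}\|f_j\|_\infty\le\theta(h_k)$. Since $\Delta_2(f_j)(x,t)=f_j(x)(\cos(2\pi N_jt)-1)/t$, we have
$$
g_*(f_j)(x,h)\le g(f_j)(x)\le Ca_j|\sin(2\pi N_jx)|.
$$
Moreover $T(f_j)(x,h)$ is an average of $f_j'$ over $[x-2h,x+2h]$, and $\sum_{j<k}a_j\le2a_k/k^2$.

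The events $\{N_kx\}<\eta_k$ are independent, so almost surely infinitely many of them occur. For such $k$, when large,
$$
T(f)(x,h_k)\ge a_k,\qquad g_*(f)(x,\theta(h_k))\le Ca_k\eta_k .
$$
By \eqref{fin}, $g(f)=\infty$ almost everywhere. Since $\eta_k\ln a_k\to0$, the result follows.
\end{proof}

\section{The Lower Bound}

We first treat the Zygmund class. In the next two lemmas $f$ is continuous and $|\Delta_2(f)|\le1$. Then $f$ differs from its chord over any interval $J$ by at most $C|J|$. Iterating this, one obtains the familiar estimate for the slopes $f[J]$ of the chords,
\begin{equation}\label{zyg}
|f[J]-f[J']|\le C\ln(2|J'|/|J|),\qquad J\subset J'.
\end{equation}
Let $S_n$ and $X_n$ be as in Section 2, now for the standard dyadic grid of $[0,1)$. Let $\E$ denote integration on $[0,1)$, and $\E_k$ conditional expectation with respect to generation $k$. By \eqref{zyg},
\begin{equation}\label{TS}
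T(x,h)=S_n(x)+O(1),\qquad2^{-n-1}\le h\le2^{-n}.
\end{equation}
Let $V$ be either $V_A$ or $V_g$, and write $V_n(x)=V(x,2^{-n})$.

\begin{lemma}\label{energy}
For $0\le k\le n$ one has $\big|\E_k\big((X_n-X_k)-(V_n-V_k)\big)\big|\le C$.
\end{lemma}

\begin{proof}
Rescaling and subtracting an affine function, we may assume $k=0$ and $S_0=0$. Then $\E X_n=\E S_n^2$. Averaging $\Delta_2^2(f)(\cdot,t)$ over translations by at most $t$ changes its integral on $[0,1)$ by $O(t)$. So it is enough to treat $V=V_g$.

Put $h=2^{-n}$ and $Q(t)=\int_0^1(\Delta(f)(x,t))^2dx$. We have
$$
\Delta(f)(x\pm t/2,t/2)=\Delta(f)(x,t)\pm\Delta_2(f)(x,t).
$$
Square, add and integrate in $x$. Since $|\Delta(f)(x,t)|\le C\ln(2/t)$ for $|x|\le2$ and $t\le1$, we get
$$
Q(t/2)-Q(t)=\int_0^1\Delta_2^2(f)(x,t)\,dx+O\big(t\ln^2(2/t)\big).
$$
Integration over $[h,1]$ against $dt/t$ gives
$$
\frac1{\ln2}\int_{h/2}^hQ(t)\frac{dt}t=\E V_n+O(1).
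$$

It remains to show that $Q(t)=\E S_n^2+O(1)$ for $h/2\le t\le h$. By \eqref{zyg} the function $q=\Delta(f)(\cdot,t)-S_n$ is bounded. Its integral over an interval $[a,b)$ of generation $n$ is $P(b)-P(a)$, where
$$
P(x)=\frac1{2t}\int_{x-t}^{x+t}f-f(x)=O(h).
$$
The values of $S_n$ on adjacent intervals differ by at most $2$, and $|S_n|\le n$. Summation by parts gives $\E(S_nq)=O(2^nh+nh)=O(1)$, as required.
\end{proof}

\begin{lemma}\label{same}
At almost every $x\in[0,1)$ one has $V_n=X_n+O_x(1+X_n^{2/3})$.
\end{lemma}

\begin{proof}
We use martingale approximation in the style of Gordin \cite{G}. Put
$$
a_k=V_{k+1}-V_k\in[0,1],\qquad Y_n=\sum_{k<n}\E_ka_k,\qquad H_n=X_n-Y_n,\qquad U_n=V_n-Y_n.
$$
Given $R\ge1$, let $\tau\le\infty$ be the first $n$ with $X_n+Y_n\ge R$. Then $X_\tau+Y_\tau\le R+2$. We claim that
\begin{equation}\label{L2}
\E\sup_{n\le\tau}\,(H_n^2+U_n^2)\le CR .
\end{equation}

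Fix $N$ and consider the martingale $M_k=\E_kH_N$, $k\le N$. By Lemma~\ref{energy}, $\rho_k=M_k-H_k$ satisfies $|\rho_k|\le C$. The increment $d_k=H_{k+1}-H_k$ is constant on intervals of generation $k$. Hence
$$
\E_k(M_{k+1}-M_k)^2=\E_k\rho_{k+1}^2-(\rho_k-d_k)^2\le\E_k\rho_{k+1}^2-\rho_k^2+C|d_k|.
$$
Summing over $k<\tau\wedge N$ and taking expectations gives $\E M_{\tau\wedge N}^2\le CR$. The bound for $H_n$ follows from Doob's inequality by letting $N\to\infty$.

Next let $J=[x,x']$, with $|J|\le2^{-k}$, and let $2^{-k-1}\le t\le2^{-k}$. By \eqref{zyg},
$$
|\Delta_2(f)(x',t)-\Delta_2(f)(x,t)|=\frac{|J|}{2t}\,\big|f[J+t]+f[J-t]-2f[J]\big|\le C(2^k|J|)^{1/2}.
$$
Hence $|a_k(x')-a_k(x)|\le C(2^k|J|)^{1/2}$. So $a_k-\E_ka_k=\sum_{j\ge0}\xi_{k,j}$, where $\xi_{k,j}=(\E_{k+j+1}-\E_{k+j})a_k$ satisfies
$$
|\xi_{k,j}|\le C2^{-j/2},\qquad\E_k|\xi_{k,j}|\le2\E_ka_k .
$$
For fixed $j$, the functions $\mathbf 1_{\{k<\tau\}}\xi_{k,j}$ are martingale differences in $k$. Their variances add up to at most $C2^{-j/2}\E Y_\tau\le C2^{-j/2}R$. Doob's inequality for each $j$, followed by Minkowski's inequality, gives the bound for $U_n$. This proves \eqref{L2}.

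By \eqref{L2}, $\sup_{n\le\tau}(|H_n|+|U_n|)$ exceeds $R^{2/3}$ with probability at most $CR^{-1/3}$. The Borel--Cantelli lemma, along $R=2^m$, gives
$$
|H_n|+|U_n|=O_x\big(1+(X_n+Y_n)^{2/3}\big)
$$
almost everywhere. It follows that $Y_n=O_x(1+X_n)$. Since $V_n-X_n=U_n-H_n$, the lemma is proved.
\end{proof}

We pass to general functions by a splitting of the type used by Marcinkiewicz and by Stein and Zygmund \cite{SZ}.

\begin{lemma}\label{split}
Let $f\in L^2(\R)$. Up to a null set, the set $B$ of Theorem~\ref{t2} is a countable union of compact sets $E$ with the following property. One can write $f=f_0+b$, where $f_0$ is in the Zygmund class and
$$
A(b)(x)+g(b)(x)+\sup_{0<h\le1}|T(b)(x,h)|<\infty\quad\text{for almost every }x\in E .
$$
\end{lemma}

\begin{proof}
Let $B_N$ be the set where the supremum defining $B$ is at most $N$. For $z\in B_N$ and $r\le1$ we have $\int_{|u-z|\le r}e_z^2\le CNr^3$. Let $x$ be a point of density of $B_N$. Lemma~\ref{holes}, with $F=B_N\cap I$ and no gaps, shows that $\beta(9I)$ is bounded over the small intervals $I$ centered at $x$. So it suffices to consider a nonempty compact set $E$ such that $\beta(I)$ is uniformly bounded over all intervals centered on $E$. In the rest of the proof constants may depend on $f$ and $E$.

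By \cite{D} there are a constant $\kappa\ge1$ and an orthonormal wavelet basis $\{\chi_I\}$ of $L^2(\R)$, indexed by the dyadic intervals, such that each $\chi_I$ is of class $C^2$, is supported in $\kappa I$ and is orthogonal to affine functions. Let $\mathcal W$ be the family of dyadic intervals with $|I|\le\min(1,\operatorname{dist}(\kappa I,E))$. Put
$$
f_0=\sum_{I\notin\mathcal W}\langle f,\chi_I\rangle\chi_I,\qquad b=f-f_0.
$$
The terms with $|I|>1$ add up to a Lipschitz function. For the other terms of $f_0$ we have $|\langle f,\chi_I\rangle|\le C|I|^{3/2}$. Thus the terms of generation $k$ add up to a function of size $O(2^{-k})$ with second derivative $O(2^k)$, and so $f_0$ is in the Zygmund class.

Almost everywhere $b=\sum_Qb_Q$, where $Q$ runs over the maximal intervals of $\mathcal W$ and $b_Q=\sum_{I\subset Q}\langle f,\chi_I\rangle\chi_I$ is supported in $\kappa Q$. On $\kappa Q$ the function $\min(1,\operatorname{dist}(\cdot,E))$ is comparable to $|Q|$, so these supports have bounded overlap. Bessel's inequality gives $\|b_Q\|_2^2\le C|Q|^3\beta^2(\kappa Q)\le C|Q|^3$. Hence $b=0$ almost everywhere on $E$, and
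$$
\int_E\int_{|u-x|<2}\frac{b^2(u)}{|u-x|^3}\,du\,dx\le C\sum_{\operatorname{dist}(\kappa Q,E)<2}\frac{\|b_Q\|_2^2}{|Q|^2}\le C\sum_{\operatorname{dist}(\kappa Q,E)<2}|Q|<\infty .
$$
When $b(x)=0$, each of $A^2(b)(x)$, $g^2(b)(x)$ and $T^2(b)(x,h)$ is at most a constant times the inner integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $E$ and $f_0$ as in Lemma~\ref{split}, and let $S_n$ and $X_n$ be associated with $f_0$. At almost every point of $E$, passing from $f_0$ to $f$ changes $T$ and $\sqrt V$ by $O_x(1)$. Apply \eqref{TS} and Lemma~\ref{same} to a multiple of $f_0$. At almost every $x\in E\cap[0,1)$ we obtain, for $2^{-n-1}\le h\le2^{-n}$,
\begin{equation}\label{approx}
T(x,h)=S_n+O_x(1),\qquad V(x,h)=X_n+O_x(1+X_n^{2/3}).
\end{equation}
This holds for both choices of $V$, which proves the first assertion.

Now embed $S_n$ in a Brownian motion $\mathbf B$ by Skorokhod's construction. Start with $\sigma_0=0$. Given the first $n$ binary digits of $x$, the number $d=|S_{n+1}-S_n|$ is known. Let $\sigma_{n+1}$ be the first time from $\sigma_n$ on at which $\mathbf B$ has moved by $d$. The direction of the move determines the next digit; if $d=0$, an independent coin is used. The point $x$ so obtained is uniformly distributed, and $S_n(x)-S_0=\mathbf B(\sigma_n)$.

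The time $\sigma_{n+1}-\sigma_n$ has conditional mean $d^2$ and conditional variance $2d^4/3=O(d^2)$. Stop the martingale $\sigma_n-X_n$ when $X_n$ reaches $2^m$, and apply Doob's inequality and the Borel--Cantelli lemma as in Lemma~\ref{same}. This gives $\sigma_n=X_n+O(1+X_n^{2/3})$ almost surely. Also $\mathbf B(t)-\mathbf B(\sigma_n)$ is bounded for $\sigma_n\le t\le\sigma_{n+1}$. Thus, almost surely on the event $\{x\in E,\ A(f)(x)=\infty\}$, we have $\sigma_n\to\infty$ and, by \eqref{approx},
\begin{equation}\label{BM}
T(x,h)=\mathbf B(t)+O(1),\qquad V(x,h)=t+O(1+t^{2/3})
\end{equation}
whenever $2^{-n-1}\le h\le2^{-n}$ and $\sigma_n\le t\le\sigma_{n+1}$. The implied constants are random.

Kolmogorov's test \cite{IM} states that, for positive nondecreasing $\varphi$, the probability that $|\mathbf B(t)|>\sqrt t\,\varphi(t)$ for arbitrarily large $t$ is $0$ if $\J(\varphi)<\infty$ and $1$ otherwise. Assume first that $2\le\varphi\le2\Lambda$ for large arguments, where $\Lambda(v)=\sqrt{\ln\ln v}$. The functions
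$$
\varphi_+(t)=\varphi(2t)+\frac1{\varphi(2t)},\qquad\varphi_-(t)=\varphi(t/2)-\frac1{\varphi(t/2)}
$$
are eventually nondecreasing, and their Kolmogorov integrals converge at infinity exactly when $\J(\varphi)$ does. If $v=t+O(t^{2/3})$, then $\sqrt v=\sqrt t+O(t^{1/6})$. So for any constant $K$ and large $t$,
$$
\sqrt t\,\varphi_-(t)+K<\sqrt v\,\varphi(v)<\sqrt t\,\varphi_+(t)-K .
$$
Together with \eqref{BM}, this proves the theorem for such $\varphi$.

In particular $|T|<2\sqrt V\Lambda(V)$ for small $h$. Hence replacing a general $\varphi$ by $\min(\varphi,2\Lambda)$ affects neither \eqref{upper} nor the convergence of the integral. Finally, if $\varphi<2$ everywhere, then $\J(\varphi)=\infty$, and \eqref{upper} fails because it fails for the constant function $2$.
\end{proof}

\section{Open Questions}

\noindent{\bf 1}. Theorem~\ref{t4} identifies the critical power of the logarithm for $g_*$, but it is not an integral test. We have not determined the exact analogue of \eqref{test} for this truncation.

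\smallskip
\noindent{\bf 2}. Theorem~\ref{t2} assumes that each dyadic range of scales makes a bounded contribution to $g^2(f)(x)$. Is the upper limit in \eqref{nic} still $\sqrt{\ln2}$ under the Kolmogorov type condition $V_A(x,h/2)-V_A(x,h)=o\big(V_A(x,h)/\ln\ln V_A(x,h)\big)$?

\smallskip
\noindent{\bf 3}. By Fubini's theorem our results hold in $\R^d$ for differences in a fixed direction. We do not know the optimal growth law for the vertical square function which averages over all directions.

\end{document}
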